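\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}

\begin{document}

\title[Birkhoff's Theorem and Rational Ergodicity of Rank-Ones]{Birkhoff's Theorem after Reordering and Rational Ergodicity of Rank-One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A40; Secondary 37A30}
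\keywords{Infinite measure-preserving, rationally ergodic, rank-one, funny rank-one, pointwise ergodic theorem}

\begin{abstract}
We show that for every rank-one transformation of an infinite measure space, and more generally for every subsequence weakly rationally ergodic one, time can be reordered so that the ergodic sums of each integrable function, divided by fixed constants, converge almost everywhere to its integral. We determine the times along which rank-ones must be rationally ergodic in the natural order. We also construct a funny rank-one transformation that is not weakly rationally ergodic along any sequence of finite sets, answering a question of Danilenko.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $(X,\mathcal B,\mu)$ is a standard measure space whose measure is nonatomic, $\sigma$-finite and infinite, and $T$ is an invertible, conservative, ergodic transformation preserving $\mu$. All sets are measurable, and null sets are ignored. We put $\N=\{0,1,2,\dots\}$. For a finite $K\subset\Z$ and an integer $t\ge1$ we write
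\[
S_Kf=\sum_{k\in K}f\circ T^k,\qquad S_t=S_{[0,t)},\qquad \Sigma_t=S_{(-t,t)}.
\]

Aaronson proved that no normalization of the sums $S_tf$ by constants converges almost everywhere to $\int f\,d\mu$ \cite[\S2.4]{Aa97}. Aaronson, Kosloff and Weiss proved the same for $\Sigma_tf$ \cite{AKW}. The rational ergodicity properties of \cite{Aa77,Aa79} are weaker substitutes for such a law. Convergence to the integral can sometimes be recovered by giving the times unequal weights, as in Ces\`aro means along a subsequence \cite[\S3.3]{Aa97} or logarithmic means \cite{ADF}.

For rank-one transformations these properties were studied by Dai, Garcia, P\u{a}durariu and Silva \cite{DGPS}, and bounded cuts are known to imply bounded rational ergodicity \cite{AKW,BSSSW}. The main theorem of Bozgan, Sanchez, Silva, Stevens and Wang \cite{BSSSW} says that every rank-one transformation is boundedly rationally ergodic along a subsequence and, by a category argument, that some are not weakly rationally ergodic. Danilenko \cite{Da} proved subsequence weak rational ergodicity for balanced finite rank and for certain funny rank-one actions. He asked whether it holds for every funny rank-one transformation, or every funny rank-one action of an abelian group. Adams and Silva \cite{AS} found rank-ones that are weakly rationally ergodic but not rationally ergodic.

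Our results fall into three parts. In the first (Sections \ref{sec:sets} and \ref{sec:birk}) we prove that for every rank-one $T$ there are an enumeration $k_1,k_2,\dots$ of $\N$ and constants $A_N$ such that
\begin{equation}\label{eq:birk}
\lim_{N\to\infty}\frac1{A_N}\sum_{i=1}^Nf(T^{k_i}x)=\int f\,d\mu\quad\text{a.e., for every } f\in L^1(\mu).
\end{equation}
Every time is used once, with weight one. In this order bounded rational ergodicity holds with no subsequence and with the best possible asymptotic constant (Corollary \ref{cor:bre}). We in fact prove \eqref{eq:birk} for every subsequence weakly rationally ergodic transformation (Theorem \ref{thm:main}). This class also contains all rationally ergodic transformations and those of balanced finite rank.

The second part (Section \ref{sec:times}) sharpens both halves of the theorem of \cite{BSSSW} in the natural order. Bounded rational ergodicity holds along every sequence that stays within a bounded ratio of the column heights. We give explicit rank-ones that are not weakly rationally ergodic along any other sequence.

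In the third part (Section \ref{sec:funny}) we show that these conclusions fail when columns may have arbitrary shapes. We build a funny rank-one transformation that is not weakly rationally ergodic for any system of nonnegative weights, so Danilenko's question has a negative answer. We do not obtain a necessary and sufficient condition for \eqref{eq:birk}.

Several tools are borrowed. Random selection of times goes back to Bourgain \cite{Bo}, and sequences built from long blocks to Bellow and Losert \cite{BL}. Lemma \ref{lem:saks} is a uniform form of Szlenk's Banach--Saks theorem \cite{Sz}. Lemma \ref{lem:max} adapts Lindenstrauss's argument for tempered sequences \cite{Li}, in the spirit of the localization theorem of Naor and Tao \cite{NT}. The examples of Section \ref{sec:times} repeat finite pieces of the construction of Hajian, Ito and Kakutani \cite{HIK}. Small independent sets that no set of positive measure can avoid, which underlie Section \ref{sec:funny}, are also used in \cite{AS}.

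\subsection{Notions of Rational Ergodicity}

For $0<\mu(F)<\infty$ let $a_t(F)=\mu(F)^{-2}\int_FS_t1_F\,d\mu$, and let $\K$ be an infinite set of positive integers. We call $T$ \textbf{weakly rationally ergodic} on $F$ along $\K$ if
\begin{equation}\label{eq:wre}
\lim_{t\in\K}\frac1{a_t(F)}\sum_{k=0}^{t-1}\mu(A\cap T^kB)=\mu(A)\mu(B)\quad\text{for all }A,B\subset F,
\end{equation}
and \textbf{boundedly rationally ergodic} on $F$ along $\K$ if $\sup_{t\in\K}\|S_t1_F\|_\infty/a_t(F)<\infty$. The prefix \textbf{subsequence} means that the property holds for some $F$ and $\K$. Danilenko \cite[Definition 2.1]{Da} allows a F{\o}lner sequence in place of the intervals $[0,t)$.

Property \eqref{eq:wre} passes to $T^{-1}$, to translates of $F$ and to subsets of positive measure. It is equivalent to uniform integrability on $F$ of $\{S_t1_F/a_t(F):t\in\K\}$, see \cite[\S1]{Aa13}. In particular the bounded property implies the weak one. When \eqref{eq:wre} holds, $S_t1_F/a_t(F)\to\mu(F)$ and $\Sigma_t1_F/a_t(F)\to2\mu(F)$ weakly in $L^1(F)$ along $\K$. If moreover $g$ is bounded and vanishes outside some $T^hF$, then $|S_tg|\le\|g\|_\infty(S_t1_F+|h|)$. So Hopf's ratio theorem and uniform integrability give
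\begin{equation}\label{eq:hopf}
\Big\|S_tg-\frac{\int g\,d\mu}{\mu(F)}\,S_t1_F\Big\|_{L^1(F)}=o(a_t(F))\quad\text{along }\K.
\end{equation}

We will also use a doubling inequality, valid for every $F$. With $u_k=\mu(F\cap T^kF)$ we have $\|S_t1_F\|_2^2=\sum_{|k|<t}(t-|k|)u_k$, and $\|S_{2pt}1_F\|_2\le2p\|S_t1_F\|_2$ for integers $p\ge1$. Hence
\begin{equation}\label{eq:double}
\mu(F)^2a_{pt}(F)\le\sum_{|k|<pt}u_k\le4p\sum_{|k|<t}u_k\le8p\,\mu(F)^2a_t(F).
\end{equation}

\subsection{Rank-One Transformations}

A \textbf{column} of shape $F\subset\Z$, with $F$ finite, is a family of disjoint \textbf{levels} $T^kB$, $k\in F$. We say that $T$ is \textbf{funny rank-one} if there are columns $C_n$ whose unions of levels approximate every set of finite measure as $n\to\infty$. It is \textbf{rank-one} if the shapes are intervals $[0,h_n)$. A rank-one transformation can be built by cutting and stacking \cite[\S1]{BSSSW}. Then $C_0$ is a single level $I$, which we normalize to have measure one, and $C_{n+1}$ consists of $r_n\ge2$ copies of $C_n$ together with spacers. Thus $I$ is a union of $R_n=r_0\cdots r_{n-1}$ levels of $C_n$, each of measure $1/R_n$.

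\section{Averaging Sets of Prescribed Size}\label{sec:sets}

In this section $T$ is weakly rationally ergodic on a set $Y$ along a sequence $(t_n)$. We rescale so that $\mu(Y)=1$, and write $a(t)=a_t(Y)$ and $u_k=\mu(Y\cap T^kY)$. A \textbf{test function} is the indicator of a subset of some $T^hY$. Test functions span a dense subspace of $L^1(\mu)$.

The first lemma says that the fluctuations of the ergodic sums disappear when a fixed number of scales is averaged.

\begin{lemma}\label{lem:saks}
Let $0<\eps<1/2$. There are an integer $q\ge2$ and an infinite set $\mathcal T$ of powers of two, along which $T$ is weakly rationally ergodic on $Y$, such that all distinct $\tau_1,\dots,\tau_q\in\mathcal T$ satisfy
\[
\Big\|\frac1q\sum_{i=1}^q\frac{S_{\tau_i}1_Y}{a(\tau_i)}-1\Big\|_{L^1(Y)}\le\eps^2,\qquad
\mu\Big\{x\in Y:\frac1q\sum_{i=1}^q\frac{\Sigma_{2\tau_i}1_Y(x)}{a(\tau_i)}>96\Big\}\le\eps .
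\]
\end{lemma}

\begin{proof}
Let $(g_n)$ be weakly null in $L^1(Y)$ and let $\kappa=\eps^2$. By uniform integrability there is $M$ such that $g_n'=g_n1_{\{|g_n|\le M\}}$ satisfies $\|g_n-g_n'\|_1\le\kappa/4$ for all $n$. Along a subsequence $g_n'\to g$ weakly in $L^2(Y)$, and then $\|g\|_1\le\kappa/4$. Along a further subsequence $|\langle g_m'-g,g_n'-g\rangle|\le\kappa^2/8$ for $m\ne n$. The average of any $q$ distinct remaining terms $g_n$ has norm at most $\kappa/2+(4M^2/q+\kappa^2/8)^{1/2}$, which is at most $\kappa$ for large $q$.

Let $\tau_n$ be the power of two in $(t_n/4,t_n/2]$. By \eqref{eq:double}, $a(t_n)\le32a(\tau_n)$. So $S_{\tau_n}1_Y/a(\tau_n)$ is uniformly integrable on $Y$, and $\Sigma_{2\tau_n}1_Y/a(\tau_n)\le32\,\Sigma_{t_n}1_Y/a(t_n)$. Now apply the first paragraph to $S_{\tau_n}1_Y/a(\tau_n)-1$ and to $\Sigma_{t_n}1_Y/a(t_n)-2$, and use Markov's inequality for the latter.
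\end{proof}

We will thin intervals by random rotations. Let $\T=\mathbb R/\Z$, let $\|\cdot\|$ be the distance to $0$ in $\T$, and let $|\Delta|$ be the Haar measure of an arc or a box $\Delta$.

\begin{lemma}\label{lem:hash}
Let $\omega,\phi$ be independent and uniform in $\T$, let $(n_b)_{b\in\Z}$ be nonnegative and finitely supported, and put $Z_\Delta=\sum_bn_b1_\Delta(b\omega+\phi)$.
\begin{enumerate}
\item[(i)] $Z_\Delta$ has mean $|\Delta|\sum n_b$ and variance at most $|\Delta|\sum n_b^2$.
\item[(ii)] If $\T$ is cut into $D$ equal arcs $\Delta$ and $M\ge\sum n_b>0$, then
\[
\E\sum_\Delta Z_\Delta1_{\{Z_\Delta>2M/D\}}\le\frac{2D}M\sum_b n_b^2 .
\]
\item[(iii)] Let $\theta\in\T^q$ have an absolutely continuous law, and let $\xi\in\T^q$ be uniform and independent of $\theta$. Fix a box $\Delta$ and an integer $\sigma\ge1$. Then, uniformly over finite sets $E\subset\Z$ as $|E|\to\infty$,
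\[
\frac1{|E|}\sum_{k\in E}1_\Delta(\sigma\fl{k/\sigma}\theta+\xi)\to|\Delta|\quad\text{in }L^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The points $b\omega+\phi$ are uniform and pairwise independent, which gives (i). If $Z_\Delta>2M/D$ then $Z_\Delta-\E Z_\Delta\ge Z_\Delta/2$, so $Z_\Delta\le(2D/M)(Z_\Delta-\E Z_\Delta)^2$. Summing the variances gives (ii). For (iii), let $\nu$ be the law of $\theta$. The covariance of $1_\Delta(\xi)$ and $1_\Delta(d\theta+\xi)$ is $\sum_{v\in\Z^q\setminus\{0\}}|\widehat{1_\Delta}(v)|^2\,\widehat\nu(dv)$. It tends to $0$ as $|d|\to\infty$ by the Riemann--Lebesgue lemma. Hence the variance of the average tends to $0$ uniformly.
\end{proof}

The next proposition is the main step. Two features matter: the constant $c_0$ is absolute, and the starting size $s$ does not depend on the final size $L$. A $\sigma$-\textbf{block} is an interval $[b\sigma,(b+1)\sigma)$ with $b\in\Z$.

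\begin{proposition}\label{prop:ladder}
Let $c_0=4\cdot10^6$. Fix $0<\eps<1/2$, a power of two $\sigma$, and a finite nonempty family $\F$ of test functions. There is $s$ such that for every $L$ we can find finite unions of $\sigma$-blocks $K_0\subset\dots\subset K_J\subset[L,\infty)$, numbers $b_j=(1+\eps)^jb_0$ with $0<b_0\le s$ and $b_J\ge L$, and a set $Y'\subset Y$ with $\mu(Y\setminus Y')\le15\eps$, having the following properties.
\begin{enumerate}
\item[(a)] On $Y'$ we have $|b_j^{-1}S_{K_j}f-\int f\,d\mu|\le3\eps$ for all $j$ and all $f\in\F$.
\item[(b)] For all disjoint $E_0,\dots,E_J\subset Y'$ there are bounded functions $\chi_j\ge0$, vanishing off $E_j$, such that
\[
\sum_j\int\chi_j\,d\mu\ge\sum_j\mu(E_j)\qquad\text{and}\qquad\sum_jb_j^{-1}S_{-K_j}\chi_j\le c_0\ \text{ on }X .
\]
\end{enumerate}
\end{proposition}

The set $K_J$ will consist of $q$ pieces at very different scales, thinned so that they carry equal numbers of returns to $Y$. This gives (a). Each piece lies in a translate of a Bohr set, which bounds the number of returns seen from \emph{every} point of $X$. One more rotation cuts $K_J$ down to the sets $K_j$, and (b) then reduces to the Vitali lemma on a circle.

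\begin{proof}
Take $q$ and $\mathcal T$ from Lemma \ref{lem:saks}. Put $c_1=80q\sum_{m=0}^q(20q)^m$, $\eta=\eps/(q2^{q+3})$ and
\[
\alpha=\max\Big\{\frac{8c_1q|\F|^2}{\eps^4},\ \frac{2c_1q^{q+2}}\eps\Big\},\qquad
s=\max\Big\{\frac{6\sigma|\F|}{\eps^4},\ \frac{8\sigma\alpha}{\eta\eps}\Big\}.
\]
Now let $L$ be given.

\smallskip\noindent\emph{Step 1: a Bohr set adapted to $q$ scales.}
Choose $\ell_0<\dots<\ell_q$ in $\mathcal T$ with $\ell_0\ge\sigma$, with $R:=a(\ell_0)\ge\max\{L,s\}$, and with $a(\ell_m)\ge100q\,a(\ell_{m-1})$. Let $\Gamma_m$ be the integer power of two with $R\le\Gamma_ma(\ell_m)<2R$. Thus $\Gamma_0=1$, and $\gamma_m:=\Gamma_m/\Gamma_{m-1}\le1/(50q)$ is the reciprocal of an integer. Write $\ell=\ell_q$ and $\Gamma=\Gamma_q=\gamma_1\cdots\gamma_q$.

Let $\theta=(\theta_1,\dots,\theta_q)$ have independent coordinates, with $\theta_m$ uniform in the interval $[\gamma_m/(2\ell_{m-1}),\gamma_m/\ell_{m-1}]$. Put $\pi(k)=\PP(\|k\theta_m\|\le2q\gamma_m\text{ for all }m)$. We claim that
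\begin{equation}\label{eq:pi}
\sum_{|k|<\ell}u_k\pi(k)\le c_1R .
\end{equation}
Suppose $|k|>4q\ell_{m-1}$ and let $\kappa=2q\gamma_m$. Then $|k|\theta_m$ is uniform in an interval $[\lambda,2\lambda]$ with $\lambda>\kappa$. The probability that $\|k\theta_m\|\le\kappa$ is zero if $\lambda\le1/4$, and otherwise is at most $2\kappa(\lambda+1)/\lambda\le20q\gamma_m$. So if $m\ge0$ is least with $|k|\le4q\ell_m$, then $\pi(k)\le(20q)^m\Gamma_m$. By \eqref{eq:double} we have $\sum_{|k|\le4q\ell_m}u_k\le40q\,a(\ell_m)$, and \eqref{eq:pi} follows.

\smallskip\noindent\emph{Step 2: the sets.}
Put $W=\alpha R$ and $\tau_0=\ell$, noting that $\ell\ge a(\ell)\ge L$. Choose $\tau_1<\dots<\tau_q$ successively in $\mathcal T$, each large enough for the estimates below. Let $\Delta=\prod_m[0,q\gamma_m)\subset\T^q$, so that $|\Delta|=q^q\Gamma$, and define $\delta_i$ by
\begin{equation}\label{eq:delta}
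\delta_i\,q^q\,\Gamma\,a(\tau_i)=W/q .
\end{equation}
We may assume $\delta_i<1$. Then $D_i=\fl{1/\delta_i}$ satisfies $\delta_i\le1/D_i\le2\delta_i$. Let $b_j=(1+\eps)^{j-J}W$, with $J$ chosen so that $s/2<b_0\le s$, and put $\beta_j=b_j/W$.

Let $\xi\in\T^q$ and $\omega,\phi,\omega',\phi'\in\T$ be uniform, and independent of each other and of $\theta$. Define
\begin{gather*}
K^i=\{k\in[\tau_{i-1},\tau_i):\ \sigma\fl{k/\sigma}\theta+\xi\in\Delta,\ \ \fl{k/\ell}\omega+\phi\in[0,\delta_i)\},\qquad K=\bigcup_{i=1}^qK^i,\\
K_j=\{k\in K:\ \fl{k/\sigma}\omega'+\phi'\in[0,\beta_j)\}.
\end{gather*}
These are unions of $\sigma$-blocks, because $\sigma$ divides $\ell$ and every $\tau_i$.

\smallskip\noindent\emph{Step 3: property (a).}
Fix $f\in\F$ and $i$. Put $f_k=(f\circ T^k)\,1_\Delta(\sigma\fl{k/\sigma}\theta+\xi)$ and $Z=\sum_{\tau_{i-1}\le k<\tau_i}f_k$. Lemma \ref{lem:hash}(iii) and \eqref{eq:hopf} show that, as $\tau_i\to\infty$ in $\mathcal T$,
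\begin{equation}\label{eq:Z}
\E\,\Big\|Z-|\Delta|\,S_{\tau_i}1_Y\int f\,d\mu\Big\|_{L^1(Y)}=o(a(\tau_i)).
\end{equation}
Given $x,\theta,\xi$, the variable $S_{K^i}f(x)$ has mean $\delta_iZ$. Its variance is at most $\delta_i\sum f_kf_{k'}$, where $k\in[0,\tau_i)$ and $|k'-k|<\ell$. If $f_kf_{k'}\ne0$, then $\|(k'-k)\theta_m\|\le q\gamma_m+\sigma\theta_m\le2q\gamma_m$ for all $m$. Since $\xi$ is uniform, the expectation of this variance is at most $\delta_i|\Delta|\,S_{\tau_i}g(x)$, where
\[
g=f\cdot\sum_{|d|<\ell}\pi(d)\,f\circ T^d .
\]
By \eqref{eq:pi} we have $\int g\,d\mu\le c_1R$. So \eqref{eq:hopf} gives $\int_YS_{\tau_i}g\,d\mu\le2c_1R\,a(\tau_i)$ for large $\tau_i$. By \eqref{eq:delta} and the Cauchy--Schwarz inequality,
\[
\E\|S_{K^i}f-\delta_iZ\|_{L^1(Y)}\le(2c_1RW/q)^{1/2}.
\]
Let $\Psi=q^{-1}\sum_iS_{\tau_i}1_Y/a(\tau_i)$. We sum over $i$, use \eqref{eq:Z}, and note that $(2c_1q/\alpha)^{1/2}\le\eps^2/(2|\F|)$. For large $\tau_i$ this gives
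\[
\E\,\Big\|W^{-1}S_Kf-\Psi\int f\,d\mu\Big\|_{L^1(Y)}\le\eps^2/|\F| .
\]
Also $\|\Psi-1\|_{L^1(Y)}\le\eps^2$ and $\int f\,d\mu\le1$. Hence, outside an event of $\mu|_Y\times\PP$-measure at most $2\eps$, we have $|W^{-1}S_Kf-\int f\,d\mu|\le2\eps$ for all $f\in\F$. In particular $S_Kf\le2W$ there.

Condition on such an $x$ and $K$. By Lemma \ref{lem:hash}(i), $S_{K_j}f(x)$ has mean $\beta_jS_Kf(x)$ and variance at most $2\sigma b_j$. The probability that it differs from its mean by more than $\eps b_j$, for some $j$ and $f$, is at most
\[
|\F|\sum_j\frac{2\sigma}{\eps^2b_j}\le\frac{6\sigma|\F|}{\eps^3s}\le\eps .
\]
So the inequalities in (a) hold outside an event of measure at most $3\eps$.

\smallskip\noindent\emph{Step 4: good points.}
We put a grid on the orbits. Let $\tilde X=X\times(\Z/\tau_q\Z)\times\T^q$, with the product $\tilde\mu$ of $\mu$ and Haar probability, and let
\[
\tilde T(x,r,\zeta)=(Tx,r+1,\zeta+\theta).
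\]
We represent $r$ in $[0,\tau_q)$, and write $\tilde Y$ for the set of points over $Y$. For $w$ dividing $\tau_q$, a $w$-\emph{window} is an orbit segment of length $w$ starting at a point with $w\mid r$. Cut $\T^q$ into $1/\Gamma$ \emph{grid boxes} with sides $\gamma_1,\dots,\gamma_q$. We use four partitions of $\tilde Y$ into finite subsets of orbits.
\begin{itemize}
\item A \emph{tile} consists of the points of $\tilde Y$ in one $\ell$-window with $\zeta$ in one grid box. Let $\rho(\tilde x)$ be the cardinality of the tile of $\tilde x$.
\item An $i$-\emph{sector} is defined in the same way, with a $\tau_i$-window.
\item An $i$-\emph{cell} is the part of an $i$-sector where $\fl{r/\ell}\omega+\phi$ lies in one of $D_i$ equal arcs partitioning $\T$. It is a union of tiles.
\item A $D$-\emph{slice} is the part of a tile where $h(\tilde x):=\fl{r/\sigma}\omega'+\phi'$ lies in one of $D$ equal half-open arcs partitioning $\T$.
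\end{itemize}
Averaging a function over the classes of such a partition preserves its integral. We use this to turn counts into measures. Call $\tilde x=(x,r,\zeta)\in\tilde Y$ \emph{good} if
\begin{enumerate}
\item[(G1)] $q^{-1}\sum_i\Sigma_{2\tau_i}1_Y(x)/a(\tau_i)\le96$;
\item[(G2)] for each $i$, its $i$-cell has at most $4\delta_i\Gamma\,(2\Sigma_{\tau_i}1_Y(x)+a(\tau_i))$ points;
\item[(G3)] for each power of two $D$ with $1\le D\le1/\beta_0$, its $D$-slice has at most $2\rho(\tilde x)/D$ points.
\end{enumerate}
We show that the points that are not good have expected measure at most $6\eps$. Condition (G1) fails on measure at most $\eps$, by Lemma \ref{lem:saks}.

For (G2), apply Lemma \ref{lem:hash}(iii) with $\sigma=1$ to each grid box and to $E=\{|k|<\tau_i:T^kx\in Y\}$. Since $|E|\to\infty$ almost everywhere as $\tau_i\to\infty$, we may assume that, off expected measure $\eps/q$, the $i$-sector of $\tilde x$ has at most $2\Gamma\,\Sigma_{\tau_i}1_Y(x)$ points. In a sector with $n$ points, apply Lemma \ref{lem:hash}(ii) with the tile sizes as the $n_b$ and with $M=n+\Gamma a(\tau_i)$. Note that $\sum n_b^2$ is the sum of $\rho$ over the sector, and that $\E\int_{\tilde Y}\rho\,d\tilde\mu\le c_1R$ by \eqref{eq:pi}. So the points in cells of size greater than $4\delta_iM\ge2M/D_i$ have expected measure at most
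\[
\frac{2D_i}{\Gamma a(\tau_i)}\,c_1R\le\frac{2q^{q+1}c_1}{\alpha}\le\frac\eps q .
\]
Thus (G2) fails on expected measure at most $2\eps$.

For (G3) we first show that most tiles are large. By Lemma \ref{lem:saks} applied to $\ell_1,\dots,\ell_q$, all $x\in Y$ outside a set of measure $2\eps^2\le\eps$ satisfy $S_{\ell_m}1_Y(x)\ge a(\ell_m)/2$ for some $m\ge1$. Let $B_m\subset\tilde Y$ be the set where this inequality holds and $\rho<\eta R$. An orbit segment of length $\ell_m$ meets at most two $\ell$-windows, and along it each coordinate $\zeta_{m'}$ with $m'>m$ moves by less than $\gamma_{m'}$. So it meets at most $2^{q+1}/\Gamma_m$ tiles, and contains at most $2^{q+1}\eta R/\Gamma_m\le2^{q+1}\eta\,a(\ell_m)$ points of $B_m$. If it contains one, then the segment of twice the length with the same starting point contains at least $a(\ell_m)/2$ points of $\tilde Y$. With sums taken for $\tilde T$, this says that
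\[
S_{\ell_m}1_{B_m}\le2^{q+2}\eta\,S_{2\ell_m}1_{\tilde Y}\quad\text{on }\tilde X .
\]
Integrating gives $\tilde\mu(B_m)\le2^{q+3}\eta=\eps/q$. Hence $\rho\ge\eta R$ off measure $2\eps$.

In a tile with $\rho\ge\eta R$, apply Lemma \ref{lem:hash}(ii) to $\omega',\phi'$, with $n_b\le\sigma$ and $M=\rho$. The expected proportion of its points that violate (G3) is at most
\[
\sum_D\frac{2D\sigma}{\eta R}\le\frac{4\sigma}{\eta R\beta_0}\le\frac{8\sigma\alpha}{\eta s}\le\eps .
\]
This completes the bound $6\eps$.

Let $Y'$ be the set of $x\in Y$ at which the inequalities in (a) hold and over which at least half of the fibre is good. Then $\E\,\mu(Y\setminus Y')\le3\eps+12\eps$. Fix values of all the random parameters for which $\mu(Y\setminus Y')\le15\eps$.

\smallskip\noindent\emph{Step 5: a bound at every point.}
For $\tilde y\in\tilde X$ let $\mathcal P(\tilde y)$ be the family of tiles that contain a good point $\tilde T^{-k}\tilde y$ with $k\in K$. We claim that
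\begin{equation}\label{eq:global}
\sum_{P\in\mathcal P(\tilde y)}|P|\le50000\,W .
\end{equation}
The points $\tilde T^{-k}\tilde y$ with $k\in K^i$ lie in at most two $\tau_i$-windows. Their $\zeta$-coordinates lie in a box with sides $(q+1)\gamma_m$, which meets at most $(q+2)^q\le8q^q$ grid boxes. Within one window their $r$-coordinates are $r'-k$ for a fixed integer $r'$, and
\begin{equation}\label{eq:carry}
\fl{(r'-k)/w}\in\fl{r'/w}-\fl{k/w}-\{0,1\}\qquad(w\ge1).
\end{equation}
Taking $w=\ell$, we see that $\fl{r/\ell}\omega+\phi$ lies in a union of two arcs of length $\delta_i$. These meet at most four of the $D_i$ arcs. So the points in question meet at most $64q^q$ of the $i$-cells.

Suppose $\mathcal P(\tilde y)$ is nonempty. Let $k_*\in K$ be least such that $\tilde T^{-k_*}\tilde y$ is good, and let $x_*$ be the $X$-coordinate of that point. If $k\in K^i$ and $\tilde T^{-k}\tilde y=(x,r,\zeta)$ is good, then $0\le k-k_*<\tau_i$. Hence $\Sigma_{\tau_i}1_Y(x)\le\Sigma_{2\tau_i}1_Y(x_*)$. By (G2), \eqref{eq:delta}, and (G1) at $x_*$, the left side of \eqref{eq:global} is at most
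\[
\sum_{i=1}^q256\,q^q\delta_i\Gamma a(\tau_i)\Big(\frac{2\Sigma_{2\tau_i}1_Y(x_*)}{a(\tau_i)}+1\Big)\le256\cdot193\,W .
\]

\smallskip\noindent\emph{Step 6: property (b).}
Let $\tilde E$ be the set of good points over $\bigcup E_j$, so that $\tilde\mu(\tilde E)\ge\frac12\sum\mu(E_j)$. To each $\tilde x\in\tilde E$ over $E_j$ attach the closed ball in $\T$ with centre $h(\tilde x)$ and radius $\beta_j$. In each tile, go through the points of $\tilde E$ by decreasing radius, breaking ties by $r$. Select a point if its ball is disjoint from the balls already selected in that tile.

Every centre lies within $2\beta$ of the centre of a selected ball from the same tile, where $\beta$ is the radius of that ball. Given $\beta$, take the power of two $D$ with $\beta\le1/D<2\beta$. An arc of length $4\beta$ meets at most five of the $D$ equal arcs. By (G3), it contains $h(\tilde x)$ for at most $10\rho/D\le20\beta\rho$ good points of the tile.

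Define $\tilde\chi_j=40\beta_j\rho$ at the selected points over $E_j$, and $\tilde\chi_j=0$ elsewhere. Counting in each tile gives
\[
\sum_j\int\tilde\chi_j\,d\tilde\mu\ge2\tilde\mu(\tilde E)\ge\sum_j\mu(E_j).
\]
Now fix $\tilde y$ and a tile $P\in\mathcal P(\tilde y)$. Suppose that $\tilde x=\tilde T^{-k}\tilde y\in P$ is a selected point over $E_j$, with $k\in K_j$. By \eqref{eq:carry} with $w=\sigma$, the ball of $\tilde x$ contains one of the two points $(\fl{r'/\sigma}-\iota)\omega'+2\phi'$, $\iota\in\{0,1\}$. These depend only on $\tilde y$ and $P$. The selected balls are disjoint, so $P$ contains at most two such $\tilde x$. At each of them $\tilde\chi_j/b_j=40|P|/W$. By \eqref{eq:global},
\[
\sum_jb_j^{-1}\sum_{k\in K_j}\tilde\chi_j(\tilde T^{-k}\tilde y)\le80\cdot50000=c_0 .
\]
The fibre averages $\chi_j$ of the functions $\tilde\chi_j$ satisfy (b).
\end{proof}

\section{Birkhoff's Theorem after Reordering}\label{sec:birk}

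We keep the hypotheses of Section \ref{sec:sets} and apply Proposition \ref{prop:ladder} in phases $n=1,2,\dots$. Fix test functions $f_1,f_2,\dots$ with dense span in $L^1(\mu)$. In phase $n$ we take $\eps_n=2^{-n-5}$, a power of two $\sigma_n$ exceeding every integer used in the phases up to $n-2$, and
\[
\F_n=\{f_1,\dots,f_n,\ 1_Y,\ 1_Y\circ T^{-\sigma_n}\}.
\]
These data determine a number $s_n$. Because of the delay of two phases, $s_{n+1}$ is known before phase $n$ is carried out. So we may take $L_n\ge ns_{n+1}+2^n$, larger than every integer used so far.

We obtain sets $K_{n,j}$ and numbers $b_{n,j}$ for $0\le j\le J_n$, and a set $Y'_n$. Put $W_n=b_{n,J_n}$ and $Y^*=\bigcap_nY_n'$. Since $\sum15\eps_n<1$, we have $\mu(Y^*)>0$.

\begin{lemma}\label{lem:max}
For $f\in L^1(\mu)$ and $\lambda>0$,
\[
\mu\Big\{x\in Y^*:\ \sup_{n,j}b_{n,j}^{-1}S_{K_{n,j}}|f|(x)>\lambda\Big\}\le10(1+c_0)\|f\|_1/\lambda .
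\]
\end{lemma}

\begin{proof}
We may assume $f\ge0$ and $\lambda=1$. It suffices to obtain the bound $5(1+c_0)\|f\|_1$ when $n$ ranges over finitely many phases of the same parity. Split the set to be estimated into disjoint sets $E_{n,j}$ on which $S_{K_{n,j}}f>b_{n,j}$.

Put $K^+_{n,j}=K_{n,j}\cup(K_{n,j}-\sigma_n)$. Since $K_{n,j}$ is a union of $\sigma_n$-blocks, $K^+_{n,j}$ contains $K_{n,j}-k$ for $0\le k\le\sigma_n$. By (a) we have $S_{K^+_{n,j}}1_Y\le4b_{n,j}$ on $Y^*$.

We define functions $\chi_{n,j}$ by downward induction on $n$. Given those of the later phases, let
\[
G_n=\sum_{m>n}\sum_jb_{m,j}^{-1}S_{-K_{m,j}}\chi_{m,j},\qquad
G^+_n=\sum_{m>n}\sum_jb_{m,j}^{-1}S_{-K^+_{m,j}}\chi_{m,j},
\]
and obtain the $\chi_{n,j}$ by applying (b) to the sets $E_{n,j}\cap\{G_n^+\le1\}$. Let $G$ and $G^+$ be the corresponding sums over all the phases considered, and put $\Lambda=\sum_{n,j}\int\chi_{n,j}\,d\mu$.

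Every $k\in K_{n,j}$ lies in $[0,\sigma_m]$ for $m\ge n+2$, so $G_n(T^kx)\le G_n^+(x)$. Therefore the contribution of phase $n$ to $G$ vanishes outside $\{G_n\le1\}$. This contribution is at most $c_0$, so by induction $G\le1+c_0$. It follows that
\[
\Lambda\le\sum_{n,j}\int\chi_{n,j}\,b_{n,j}^{-1}S_{K_{n,j}}f\,d\mu=\int fG\,d\mu\le(1+c_0)\|f\|_1 .
\]
By (b), the sets $E_{n,j}\cap\{G_n^+\le1\}$ have total measure at most $\Lambda$. The rest of $\bigcup E_{n,j}$ lies in $Y\cap\{G^+>1\}$, whose measure is at most
\[
\int_YG^+d\mu=\sum_{n,j}\int\chi_{n,j}\,b_{n,j}^{-1}S_{K^+_{n,j}}1_Y\,d\mu\le4\Lambda .\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $T$ be subsequence weakly rationally ergodic. Then there are an enumeration $k_1,k_2,\dots$ of $\N$ without repetitions and constants $A_N\to\infty$ such that, for every $f\in L^1(\mu)$,
\[
\frac1{A_N}\sum_{i=1}^Nf(T^{k_i}x)\longrightarrow\int f\,d\mu\quad\text{for a.e. }x\in X .
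\]
In particular this holds for every rank-one transformation.
\end{theorem}

\begin{proof}
By (a), the convergence
\begin{equation}\label{eq:phase}
\max_j\Big|b_{n,j}^{-1}S_{K_{n,j}}f-\int f\,d\mu\Big|\longrightarrow0\qquad(n\to\infty)
\end{equation}
holds on $Y^*$ for $f$ in the span of $f_1,f_2,\dots$. By Lemma \ref{lem:max} and density, it holds almost everywhere on $Y^*$ for every $f\in L^1(\mu)$. Replacing $f$ by $f\circ T^h$ gives it on $T^hY^*$, and these sets cover $X$.

The sets of different phases are disjoint. Let $e_1<e_2<\cdots$ be the elements of $\N$, if any, that belong to no phase. For $n=1,2,\dots$ in turn, list the elements of $K_{n,0}$, then those of $K_{n,1}\setminus K_{n,0}$, and so on through $K_{n,J_n}$, and then $e_n$ if it exists. This enumerates $\N$. Call the place where $K_{n,j}$ is completed a \emph{checkpoint}, and give it the value
\[
B_{n,j}=W_1+\dots+W_{n-1}+b_{n,j}.
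\]

Let $f\ge0$. Since $W_n\ge2^n$, the functions $W_n^{-1}\sum_{i\le n}f\circ T^{e_i}$ have summable integrals, and so tend to $0$ almost everywhere. Together with \eqref{eq:phase}, this shows that the partial sum at a checkpoint, divided by its value, tends to $\int f\,d\mu$ almost everywhere.

Consecutive values have ratio at most $1+\eps_n$ within phase $n$. On passing to phase $n+1$ the ratio is at most $1+s_{n+1}/W_n\le1+1/n$. Let $A_N$ be the value of the last checkpoint not after $N$, and let $A_N=1$ if there is none. The partial sums increase with $N$, so they converge to $\int f\,d\mu$ after division by $A_N$. The general case follows by linearity.

Rank-one transformations satisfy the hypothesis by \cite{BSSSW}, or by Proposition \ref{prop:times} below.
\end{proof}

\begin{corollary}\label{cor:bre}
In the setting of Theorem \ref{thm:main} there is a set $F$ of positive finite measure such that, as $N\to\infty$ through all integers,
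\[
\frac1{A_N}\Big\|\sum_{i\le N}1_F\circ T^{k_i}\Big\|_{L^\infty(F)}\to\mu(F),\qquad
\frac1{A_N}\sum_{i\le N}\mu(A\cap T^{k_i}B)\to\mu(A)\mu(B)
\]
for all $A,B\subset F$. In particular $A_N\sim\mu(F)^{-2}\sum_{i\le N}\mu(F\cap T^{k_i}F)$.
\end{corollary}

\begin{proof}
By Egorov's theorem choose sets $F_0\supset F_1\supset\cdots$ of finite measure, with intersection $F$ of positive measure, such that \eqref{eq:birk} holds uniformly on $F_{m+1}$ for $f=1_{F_m}$. The upper limit of the first expression is at most $\mu(F_m)$ for every $m$. Its lower limit is at least $\mu(F)$ by \eqref{eq:birk}. For the second limit, apply \eqref{eq:birk} to $1_A$ and integrate over $B$, using bounded convergence.
\end{proof}

\section{Rational Ergodicity in the Natural Order}\label{sec:times}

In this section we find the times at which a rank-one transformation must be rationally ergodic when no reordering is allowed. Say that $\K$ \textbf{stays near the heights} if
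\[
\sup_{t\in\K}\ \min_n|\log(t/h_n)|<\infty .
\]
For $t=h_n$ the following estimate is contained in \cite[Lemma 2.3]{Da}.

\begin{proposition}\label{prop:times}
If $T$ is rank-one, then for all $t$ and $n$,
\[
\|S_t1_I\|_\infty\le2\big\lceil\max\{t/h_n,\,h_n/t\}\big\rceil\,a_t(I).
\]
Hence $T$ is boundedly rationally ergodic along every $\K$ that stays near the heights.
\end{proposition}

\begin{proof}
An orbit visits each level of $C_n$ at most once in $h_n$ consecutive times, so $S_t1_I\le\lceil t/h_n\rceil R_n$. Cut $[0,h_n)$ into $p=\lceil h_n/t\rceil$ intervals of length at most $t$. By the Cauchy--Schwarz inequality, at least $R_n^2/(2p)$ pairs $d\le d'$ of heights of levels in $I$ lie in a common interval. Each such pair contributes $1/R_n$ to $a_t(I)$, so $a_t(I)\ge R_n/(2p)$. Finally, one of $p$ and $\lceil t/h_n\rceil$ equals $1$.
\end{proof}

No other sequence works for all rank-ones. Let $m_n\to\infty$ be any positive integers, and put $M_n=3(m_0+\dots+m_{n-1})$ and $h_n=3^{M_n}$. Form $C_{n+1}$ by placing copies of $C_n$ at the heights
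\[
\sum_{M_n\le l<M_{n+1}}e_l3^l,\qquad e_l\in\{0,1\},\quad\sum_{M_n\le l<M_{n+1}}e_l=m_n,
\]
and spacers everywhere else. Since $r_n\le2^{3m_n}$, the total measure is infinite.

\begin{theorem}\label{thm:times}
For this rank-one transformation and any $\K$, the following are equivalent: $T$ is weakly rationally ergodic along $\K$ on some set; $T$ is boundedly rationally ergodic along $\K$ on some set; $\K$ stays near the heights.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:times}, we need only show that the first condition implies the third. Suppose that $T$ is weakly rationally ergodic on $F$ along a sequence $\K$ with $\min_n|\log(t/h_n)|\to\infty$. Passing to a subset of a translate, we may assume $F\subset I$.

A point of $I$ is a sequence $(e_l)$ whose blocks $[M_n,M_{n+1})$ are independent and uniform among the words with $m_n$ ones. Two points lie on one orbit when they differ in finitely many places, and their displacement is then $\sum(e_l'-e_l)3^l$. Put $t_i=(3^i+1)/2$. The displacement has absolute value less than $t_i$ exactly when the two sequences agree from place $i$ on. Write $i=M_n+p$ with $0\le p<3m_n$, and let $\nu$ be the number of ones among the first $p$ places of block $n$. Then
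\[
\Sigma_{t_i}1_I=R_n\binom p\nu\quad\text{on }I .
\]

For $t\in\K$ choose $i$ with $t_i\le t<3t_i$. Then $\min\{p,3m_n-p\}\to\infty$. By \eqref{eq:double}, the functions $\Sigma_{t_i}1_F/a_{t_i}(F)$ are dominated by $24\,\Sigma_t1_F/a_t(F)$, and so are uniformly integrable on $F$. Their integrals over $F$ are at least $\mu(F)^2$. Hence they lie in a fixed compact subset of $(0,\infty)$ on sets of measure bounded below. By Hopf's theorem the same is true of $\Sigma_{t_i}1_I/a_{t_i}(F)$. So there is a constant $\lambda$ such that $\binom p\nu$ lies in some interval $[y_t,\lambda y_t]$ with probability bounded below.

The variable $\nu$ is hypergeometric, with mean $p/3$ and variance at most $p/4$. Therefore $\PP(\nu>2p/5)\to0$. Its mode is $p/3+O(1)$, and for $j=p/3+O(1)$ we have
\[
\frac{\PP(\nu=j+1)}{\PP(\nu=j)}=\frac{(p-j)(m_n-j)}{(j+1)(2m_n-p+j+1)}\to1 .
\]
It follows that $\max_j\PP(\nu=j)\to0$. But $\binom pj\ge\frac32\binom p{j-1}$ for $1\le j\le2p/5$, so only boundedly many $j\le2p/5$ have $\binom pj\in[y_t,\lambda y_t]$. The probability above therefore tends to $0$, a contradiction.
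\end{proof}

\begin{corollary}
Every rank-one transformation is boundedly rationally ergodic along sets of upper density arbitrarily close to one. There are rank-one transformations that are not weakly rationally ergodic along any set of upper density one, or of positive upper logarithmic density.
\end{corollary}

\begin{proof}
The integers in $\bigcup_n[h_n/\lambda,\lambda h_n]$ have upper density at least $1-\lambda^{-2}$. In the examples $h_{n+1}/h_n\to\infty$, so their upper density equals $1-\lambda^{-2}$ and their logarithmic density is zero.
\end{proof}

\section{Failure of Rational Ergodicity in Funny Rank-One}\label{sec:funny}

In this section we construct a funny rank-one transformation in which every set has a subset whose return probabilities are negligible compared with its own. At each stage, copies of the previous column are packed with many different densities, and the returns seen at one density are outnumbered by those seen at the next. Returns inside a single copy need separate treatment. For this reason the columns are shaped like parabolas.

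\subsection{The Construction}

For $n\ge1$ and $1\le j\le J_n:=2^n$, put $\delta_{n,j}=2^{-n(J_n+1-j)}$. Thus $\delta_{n,j+1}=2^n\delta_{n,j}$. Start with $N_1=1$. Given $N_n$, make a finite list of pairs $(j,\Lambda)$, with $1\le j\le J_n$ and $\Lambda\subset[0,N_n)\cap\Z$, in which the frequency of $(j,\Lambda)$ is proportional to the rational number
\[
\delta_{n,j}^{|\Lambda|-1}(1-\delta_{n,j})^{N_n-|\Lambda|}.
\]
Replace each entry by a \emph{run} of $2^nM_n$ equal entries. This gives a list $(j_n(z),\Lambda_n(z))$, $0\le z<Z_n$. Let $D_n$ be the largest number of positive divisors of a positive integer at most $M_nZ_n$. Since $Z_n$ is a fixed multiple of $M_n$, the divisor bound gives $D_n=M_n^{o(1)}$ as $M_n\to\infty$. We may therefore choose $M_n$ so that
\begin{equation}\label{eq:M}
M_n\delta_{n+1,1}\ge2^nD_n .
\end{equation}
Put $N_{n+1}=4M_nZ_n$, and give $\Omega_n=\{(\lambda,z):0\le z<Z_n,\ \lambda\in\Lambda_n(z)\}$ the uniform probability. On $\Omega_n$ the variables $\lambda$ and $j=j_n(z)$ are independent and uniform. Conditionally on them, the events $\lambda'\in\Lambda_n(z)$, for $\lambda'\in[0,N_n)\setminus\{\lambda\}$, are independent and have probability $\delta_{n,j}$.

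Let $F_0=\{0\}$ and $v_0=1$. Successively choose integers
\[
L_n>\max_{y\in F_{n-1}}|y|+v_{n-1}N_n+n|\Omega_1|\cdots|\Omega_n|,\qquad w_n>2L_n,\qquad v_n>2L_n+w_nZ_n,
\]
and put
\[
\psi_n(\lambda,z)=v_{n-1}\lambda+w_nz+v_nz^2,\qquad F_n=\{y+w_nz+v_nz^2:\ |y|\le L_n,\ 0\le z<Z_n\}.
\]
The translates $F_{n-1}+\psi_n(\lambda,z)$ are pairwise disjoint. Indeed, an element of one of them determines $z$, because $w_n>2L_n$. It then determines $\lambda$, because the elements of $F_{n-1}$ are distinct modulo $v_{n-1}$. We also have $F_{n-1}+\psi_n(\Omega_n)+\{-1,0,1\}\subset F_n$ and $|F_n|\ge n|\Omega_1|\cdots|\Omega_n|$.

Under these conditions the $(C,F)$-construction \cite[\S1]{Da} gives a conservative, ergodic, infinite measure-preserving transformation $T$ with refining columns of shapes $F_n$, and $T$ is funny rank-one. The shapes form a F{\o}lner sequence. The space contains $I=\prod_n\Omega_n$ with its product probability, and we write its points as $x=(x_n)$ with $x_n=(\lambda_n,z_n)$. For $x,x'\in I$ we have $x'=T^kx$ exactly when $x$ and $x'$ differ in finitely many coordinates and $k=\sum_n(\psi_n(x_n')-\psi_n(x_n))$.

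\subsection{Return Probabilities of Subsets}

\begin{proposition}\label{prop:sub}
Every set $A$ of positive finite measure has a subset $A'$ of positive measure such that
\[
\mu(A'\cap T^kA')\le\eps_k\,\mu(A\cap T^kA),\qquad\text{where }\eps_k\to0\text{ as }|k|\to\infty .
\]
\end{proposition}

\begin{proof}
Passing to a subset of a translate, we may assume $A\subset I$. Let $f_n$ be the conditional expectation of $1_A$ given $x_1,\dots,x_n$. For $n\ge3$ put $d_n=f_n-f_{n-2}$, so that $\sum\|d_n\|_2^2<\infty$.

An $n$-\emph{prefix} is a tuple $p=(x_1,\dots,x_{n-1},\lambda_n)$. Let $[p,j]$ be the set of points with prefix $p$ and $j_n(z_n)=j$. Its measure depends only on $n$. For $\lambda'\ne\lambda_n$, let $[p,j,\lambda']$ be the part of $[p,j]$ where $\lambda'\in\Lambda_n(z_n)$. It has measure $\delta_{n,j}\,\mu[p,j]$. Write the density of $A$ in $[p,j,\lambda']$ as
\[
f_{n-2}(p)+\bar d(p,j)+e(p,j,\lambda'),
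\]
where $\bar d(p,j)$ is the mean of $d_n$ on $[p,j]$. The sets $[p,j,\lambda']$ are independent within $[p,j]$. So Jensen's and Bessel's inequalities give
\begin{equation}\label{eq:bessel}
\sum_{p,j}\mu[p,j]\,\bar d(p,j)^2\le\|d_n\|_2^2,\qquad
\sum_{p,j,\lambda'}\mu[p,j,\lambda']\,e(p,j,\lambda')^2\le\|d_n\|_2^2 .
\end{equation}

Next consider $P=(x_1,\dots,x_n)$, with cylinder $[P]$. Call $P$ \emph{movable} if $z_n$ is not among the last $M_n$ places of its run. For $1\le t\le M_n$ we can then form $P_t$ by replacing $z_n$ with $z_n+t$. We write $P_t\lambda$ for the $(n+1)$-prefix $(P_t,\lambda)$. Consider the triples $(t,j,\lambda)$ with $1\le t\le M_n$, $1\le j\le J_{n+1}$ and $0\le\lambda<N_{n+1}$. For $0<|a|<Z_n$, let $\mathcal I_a$ consist of those with $0\le\lambda-2at<N_{n+1}$. By the choice of $N_{n+1}$, it contains at least half of all the triples. Put
\[
\Theta(P)=\frac1{M_nJ_{n+1}N_{n+1}}\Big(\sum_{t,j,\lambda}\bar d(P_t\lambda,j)^2+\sum_{a}\sum_{(t,j,\lambda)\in\mathcal I_a}e(P_t\lambda,j,\lambda-2at)^2\Big).
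\]
As $P,a,t,j,\lambda$ vary, a given term $e(p,j,\lambda')$ occurs at most $D_n$ times, since $t$ must divide $|\lambda-\lambda'|/2$ and then determines $a$ and $P$. By \eqref{eq:bessel} and \eqref{eq:M},
\begin{equation}\label{eq:Theta}
\sum_{P\text{ movable}}\mu[P]\,\Theta(P)\le\Big(1+\frac{D_n}{M_n\delta_{n+1,1}}\Big)\|d_{n+1}\|_2^2\le2\|d_{n+1}\|_2^2 .
\end{equation}

Let $x\in I$ have $n$-prefix $p$, let $j=j_n(z_n)$, and let $P=(x_1,\dots,x_n)$. Call $x$ $n$-\emph{regular} if
\begin{enumerate}
\item[(R1)] $f_{n-2}(x)\ge0.9$ and $f_{n-1}(x)\ge0.9$;
\item[(R2)] $j<J_n$, $|\bar d(p,j+1)|\le0.1$, and $|e(p,j+1,\lambda')|\le0.1$ for all $\lambda'\in\Lambda_n(z_n)\setminus\{\lambda_n\}$;
\item[(R3)] $P$ is movable and $\Theta(P)\le10^{-3}$.
\end{enumerate}
Since $\mu[p,j,\lambda']\le\mu[p,j+1,\lambda']$, it follows from \eqref{eq:bessel} that (R2) fails on measure at most $2^{-n}+200\|d_n\|_2^2$. By \eqref{eq:Theta}, (R3) fails on measure at most $2^{-n}+2000\|d_{n+1}\|_2^2$. By martingale convergence and the Borel--Cantelli lemma, there is $n_0$ such that
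\[
A'=\{x\in A:\ x\text{ is $n$-regular for all }n\ge n_0\}
\]
has positive measure.

Fix $k\ne0$. If $x$ and $x'=T^kx$ lie in $I$, let $n$ be the last index with $x_n\ne x_n'$. Say that $x$ has \emph{type} $(1,n)$ if $z_n=z_n'$, and \emph{type} $(2,n)$ otherwise. For $B\subset I$, let $U^i_n(B)$ be the measure of the set of points of type $(i,n)$ in $B\cap T^{-k}B$. We bound both kinds for $n\ge n_0$.

\smallskip\noindent\emph{Type $(1,n)$.}
Let $x,x'\in A'$ have $n$-prefixes $p,p'$ ending in $\lambda,\lambda'$, and let $j=j_n(z_n)$. Then $x\in[p,j,\lambda']$ and $x'\in[p',j,\lambda]$. The map $T^k$ carries $[p,j+1,\lambda']$ onto $[p',j+1,\lambda]$, and all these points have type $(1,n)$. By (R1) and (R2) at $x$ and $x'$, the set $A$ has density at least $0.7$ in both sets. Hence
\[
\mu\big(A\cap T^{-k}A\cap[p,j+1,\lambda']\big)\ge0.4\cdot2^n\,\mu[p,j,\lambda'].
\]
Different triples $(p,j,\lambda')$ arising in this way give disjoint sets on the left, since a point and its image under $T^k$ determine the triple. Therefore
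\begin{equation}\label{eq:type1}
U^1_n(A')\le2.5\cdot2^{-n}\,U^1_n(A).
\end{equation}

\smallskip\noindent\emph{Type $(2,n)$.}
Let $x,x'\in A'$ begin with $P,P'$, and let $a=z_n'-z_n$. Passing from $(P,P')$ to $(P_t,P'_t)$ increases the displacement by $2atv_n$. Lowering $\lambda_{n+1}$ by $2at$ in the second point cancels this increase. So for $(t,j,\lambda)\in\mathcal I_a$,
\[
T^k\,[P_t\lambda,\ j,\ \lambda-2at]=[P'_t(\lambda-2at),\ j,\ \lambda],
\]
and the points of $[P_t\lambda,j,\lambda-2at]$ have type $(1,n+1)$. The sets on the right are exactly those attached to $P'$ and $\mathcal I_{-a}$.

By (R3), the average of $|\bar d|+|e|$ over $\mathcal I_a$ is at most $2\sqrt{\Theta(P)}<0.1$, and the same holds for $P'$ and $\mathcal I_{-a}$. By (R1), the average density of $A$ is at least $0.8$ in each of the two families. So the average density of $A\cap T^{-k}A$ in the first family is at least $0.6$. Each of its members has measure at least $\delta_{n+1,1}\mu[P]/(J_{n+1}N_{n+1})$. Therefore
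\[
\sum_{(t,j,\lambda)\in\mathcal I_a}\mu\big(A\cap T^{-k}A\cap[P_t\lambda,j,\lambda-2at]\big)\ge0.3\,M_n\delta_{n+1,1}\,\mu[P]\ge0.3\cdot2^n\mu[P].
\]
All the sets that occur, as $P$ also varies, are disjoint. Indeed, a point and its image under $T^k$ determine $P_t$, $j$, $\lambda$, $a$ and $2at$, and hence $t$ and $P$. It follows that
\begin{equation}\label{eq:type2}
U^2_n(A')\le3.5\cdot2^{-n}\,U^1_{n+1}(A).
\end{equation}

Given $m\ge n_0$, only finitely many $k$ admit points of type $(i,n)$ with $n<m$. For all other $k\ne0$, summing \eqref{eq:type1} and \eqref{eq:type2} over $n\ge m$ gives
\[
\mu(A'\cap T^{-k}A')\le6\cdot2^{-m}\mu(A\cap T^{-k}A).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:funny}
There is a funny rank-one infinite measure-preserving transformation $T$, whose shapes form a F{\o}lner sequence, with the following property. There are no set $F$ of positive finite measure and finitely supported weights $g_n:\Z\to[0,\infty)$ such that
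\[
\sum_kg_n(k)\,\mu(A\cap T^kB)\to\mu(A)\mu(B)\quad\text{for all }A,B\subset F .
\]
In particular $T$ is not weakly rationally ergodic along any subsequence or any F{\o}lner sequence, and \eqref{eq:birk} fails for every enumeration and every choice of constants.
\end{theorem}

\begin{proof}
Take the transformation above, and suppose that $F$ and $g_n$ exist. Let $k$ satisfy $\mu(F\cap T^kF)>0$. For $E\subset F\cap T^kF$ of positive measure, the choice $A=B=E\cup T^{-k}E$ gives $\limsup_ng_n(k)\mu(E)\le4\mu(E)^2$. Since $\mu(E)$ can be arbitrarily small, $g_n(k)\to0$.

Let $F'\subset F$ be given by Proposition \ref{prop:sub}. For every $m$,
\[
\mu(F')^2=\lim_n\sum_{|k|>m}g_n(k)\,\mu(F'\cap T^kF')\le\mu(F)^2\sup_{|k|>m}\eps_k .
\]
Letting $m\to\infty$ gives $\mu(F')=0$, a contradiction. The statement about \eqref{eq:birk} follows because the proof of Corollary \ref{cor:bre} uses only \eqref{eq:birk}.
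\end{proof}

\begin{remark}
The usual obstruction to rational ergodicity is squashability, that is, the existence of an invertible $Q$ commuting with $T$ such that $\mu\circ Q=c\mu$ with $c\ne1$. The transformation above is not squashable. Let $X_n=\bigcup_{k\in F_n}T^kB$ be the union of its $n$th column. For each $h$ the sets $T^{h-k}B$, $k\in F_n$, are disjoint, so
\[
\mu(QT^hB\cap X_n)=\sum_{k\in F_n}\mu(QT^{h-k}B\cap B)\le\mu(B).
\]
Summing over the levels in $I$ and letting $n\to\infty$ gives $c\le1$. The same argument applies to $Q^{-1}$, so $c=1$.
\end{remark}

\end{document}
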